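\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}}{\hfill\dag\par\medskip}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tw}{\mathbf{t}}
\newcommand{\uw}{\mathbf{u}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\Z}{\mathbb{Z}}

\title{Extending Frames from $\omega$ Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A good $\lambda$-frame extends to all larger models if tameness and amalgamation hold in every cardinal. We prove in ZFC that, for the $\lambda^+$-saturated models, it is enough to have them below $\lambda^{+\omega}$, and that the resulting frame has primes. The bound $\lambda^{+\omega}$ is optimal, and it is consistent that the conclusion fails for unsaturated models. We also show that a categorical good frame in a tame class with amalgamation is weakly successful.
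\end{abstract}

\tableofcontents

\section{Introduction}

Boney \cite{Bo} proved that if $\s$ is a good $\lambda$-frame on an Abstract Elementary Class (AEC) with amalgamation that is $\lambda$-tame for 1- and 2-types, then its extension $\geq\s$ to larger models is a good frame. The hypotheses of that theorem concern all cardinals. We show that the first $\omega$ of them already decide the behavior of all $\lambda^+$-saturated models.

\begin{theorem}\label{main}
Let $\s$ be a good $\lambda$-frame on $K$. Suppose that, for each $n<\omega$, $K_{\lambda^{+n}}$ has amalgamation and $K$ is $(\lambda,\lambda^{+n})$-tame. Let $K^*$ be the class of $\lambda^+$-saturated models of $K$. Then $K^*$ is an AEC, and $\geq\s$ restricts to a good frame with primes on all of $K^*$. In particular, $K^*$ has amalgamation, has no maximal models, is $\lambda$-tame for basic types, and is stable in every cardinal above $\lambda$.

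If $K$ is also categorical in $\lambda^+$, then $\geq\s$ itself is a good frame.
\end{theorem}

Here \emph{primes} means that each basic type over $M\in K^*$ has a realization $(a,N)$ in $K^*$ that embeds over $M$ into every other realization in $K^*$. No cardinal arithmetic is used, and arbitrarily large models are not assumed. The bound $\lambda^{+\omega}$ cannot be lowered, by the Hart--Shelah examples. One would like the conclusion to hold for all models with no categoricity assumption, but this cannot be proved.

\begin{theorem}\label{counter}
It is consistent with ZFC that some AEC with a good $\aleph_2$-frame satisfies the amalgamation and tameness hypotheses of Theorem \ref{main}, but fails amalgamation in a larger cardinal.
\end{theorem}

We do not know whether there is such a class in ZFC, or whether categoricity in $\lambda$ can replace categoricity in $\lambda^+$ in the last clause of Theorem \ref{main}.

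Boney's theorem has been sharpened before. Boney and Vasey \cite{BV1} removed tameness for 2-types, and Vasey \cite[4.16]{Va1} replaced amalgamation by weak amalgamation. These results still need tameness in each cardinal that the frame is to reach. The closest result to ours is that of Shelah and Vasey \cite{SV}, which completes a program from \cite[III.12]{Sh}. Assuming $2^{\lambda^{+n}}<2^{\lambda^{+(n+1)}}$ for all $n$, they pass from $\omega$ successive good frames to excellence of a class of sufficiently saturated models. They use the weak diamond to get uniqueness of higher-dimensional amalgams, and they ask whether excellence can be obtained in ZFC.

The recent ZFC proof of eventual categoricity \cite{OA} also fills higher-dimensional systems, and it too forms them by repeatedly adjoining an extension dominated by a mark. Its setting is different: it assumes categoricity in unboundedly many cardinals and works with Ehrenfeucht--Mostowski models at selected strong limit cardinals. For the special case of quasiminimal classes, excellence was proved in ZFC in \cite{BHHKK}.

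Our method also settles a question from \cite{BV1}: must a good frame in a tame AEC with amalgamation be weakly successful? For categorical frames this was known from $2^\lambda<2^{\lambda^+}$ \cite{Va3}, or from full tameness and shortness \cite{Va2}. Section \ref{uqsec} shows in ZFC that the answer is yes for categorical frames and no in general.

Two arguments replace the weak diamond. In Section \ref{nfsec}, uniqueness of limit models in $\mu^+$ shows that an independent amalgam in $\mu$ is unique up to an automorphism of one side. By symmetry the same holds for the other side, and together these give a weak form of uniqueness. Sections \ref{domsec} and \ref{cubesec} repeat this for cubes of every dimension. Weak uniqueness lets us fill a cube at the cost of discarding some coordinates. In Section \ref{fillsec} we place infinitely many spare coordinates in the base and push the discarded ones off to infinity. Section \ref{gfsec} deduces Theorem \ref{main}, and Section \ref{exsec} contains the examples. Hypothesis \ref{hyp} is in force until the end of Section \ref{uqsec}.

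\section{Preliminaries}\label{presec}

We follow \cite{Bo} for the definitions of good frames, of $\geq\s$, and of tameness. The letter $\mu$ always denotes one of the cardinals $\lambda^{+n}$.

\begin{hyp}\label{hyp}
$K$ is an AEC with $LS(K)\leq\lambda$ and $\s$ is a good $\lambda$-frame on $K$. For each $n<\omega$, $K_{\lambda^{+n}}$ has amalgamation and $K$ is $(\lambda,\lambda^{+n})$-tame.
\end{hyp}

Call a continuous chain $\seq{M_\alpha:\alpha\leq\delta}$ in $K_\mu$ \emph{full} if, for each $\alpha<\delta$ and each basic type $p$ over $M_\alpha$, there are $\mu$ many $\beta\in[\alpha,\delta)$ such that $M_{\beta+1}$ realizes the nonforking extension of $p$ to $M_\beta$.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item In all cardinals, $\geq\s$ satisfies Invariance, Monotonicity, Transitivity, Density, Local Character, and Continuity \cite[II.\S2]{Sh}.
\item On models of size less than $\lambda^{+\omega}$, $\geq\s$ is a good frame \cite[6.9]{BV1}.
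\item The last model of a full chain is a limit over the first, and any two limit models over $M\in K_\mu$ are isomorphic over $M$ \cite[II.4.3, II.4.8]{Sh}; see also \cite[\S9]{Bo}.
\item The union of a chain of fewer than $\mu^{++}$ saturated models of size $\mu^+$ is saturated.
\end{enumerate}
\end{fact}

For (4), Vasey \cite[\S3]{Va3} shows that, given a good $\mu$-frame, it suffices to have a partial order $\leq^*$ on these models with two properties: any $M_0\prec M_1$ have a common extension $M_2$ with $M_0\leq^*M_2$, and $\leq^*$-increasing $\omega$-chains have saturated unions. By (3), the order ``equal to or a limit over'' works.

\begin{definition}
A \emph{mark of length 1} over $M$ is an element whose type over $M$ is basic. A \emph{mark of length 2} over $M$ is a pair $(a,b)$ of such elements for which, in some extension of the ambient model, there is $M'\succ M$ containing $a$ such that $tp(b/M')$ does not fork over $M$.

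A tuple is \emph{free from $M'$ over $M$} if it is a mark over $M'$ and the type of each entry over $M'$ does not fork over $M$. We omit ``over $M$'' when $M$ is clear.
\end{definition}

A \emph{universal chain} is an increasing chain of limit length in which every term has a later term universal over it.

\begin{lemma}\label{cont}
Suppose that $\bar a$ is free from each $M_i$ over $M_0$, where $\seq{M_i:i<\delta}$ is either
\begin{enumerate}
\item[(a)] a universal chain of limit models in $K_\mu$ with $\delta\leq\mu^+$, or
\item[(b)] a chain of saturated models of size $\mu^+$ with $\delta<\mu^{++}$.
\end{enumerate}
Then $\bar a$ is free from $\bigcup_iM_i$ over $M_0$.
\end{lemma}

For marks of length 1 this is Continuity. We prove it for length 2 at the end of Section \ref{domsec}, using only results about length 1.

A \emph{system} of size $\mu$ is an increasing family $X=\seq{X_v:v\in V}$ in $K_\mu$ together with finitely many distinguished tuples. Here $V$ is a finite partial order with a greatest element and a least element $\bot$, and each distinguished tuple lies in a specified vertex and is a mark over a specified vertex $X_u$. For systems of the same shape, $X\leq Y$ means that $X_v\prec Y_v$ for all $v$, the marks are the same, and each mark is free from its $Y_u$ over $X_u$. This gives notions of embedding, amalgam, and universal extension. We rename amalgams and direct limits so that embeddings become inclusions.

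A chain of systems is \emph{full} if it is full at every vertex. A system $X$ of size $\mu^+$ is taken to have its universe inside $\mu^+$, and $X\rest\delta$ denotes $\seq{X_v\cap\delta:v\in V}$.

Let $E$ be an isomorphism-closed class of systems of one shape, of sizes less than $\lambda^{+\omega}$. A \emph{$(\mu,\theta)$-limit over $X$} is the union of a universal chain in $E_\mu$ of cofinality $\theta\leq\mu$ that starts with $X$. A basic type over $X_v$ is \emph{rigid over $X$} if any two extensions of $X$ in $E_\mu$, each with a chosen realization in vertex $v$, have an amalgam over $X$ that identifies the realizations.

\begin{definition}
$E$ is \emph{tractable} if the following hold for every $\mu$.
\begin{enumerate}
\item[(T1)] Any $Y^1,Y^2\geq X$ in $E_\mu$ have an amalgam in $E_\mu$. Given $b_\ell\in Y^\ell_{v_\ell}$ basic over $X_{v_\ell}$, for $\ell=1,2$, we can arrange that $b_\ell$ is free from $Y^{3-\ell}_{v_\ell}$ over $X_{v_\ell}$.
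\item[(T2)] Every $X\in E_\mu$ has a universal extension $Y\in E_\mu$, and then each $Y_v$ is universal over $X_v$. The class $E_\mu$ is closed under unions of universal chains of length less than $\mu^+$.
\item[(T3)] If $\seq{Y^\alpha:\alpha\leq\delta}$ is a full chain in $E_\mu$, then $Y^\delta$ is a $(\mu,\cf\delta)$-limit over $Y^0$.
\item[(T4)] If $X<Y$ in $E_\mu$, then some element of some $Y_v$ realizes a type that is rigid over $X$. Every basic type over $X_\bot$ is rigid over $X$.
\item[(T5)] $E_{\mu^+}$ consists exactly of the unions of universal chains of length $\mu^+$ in $E_\mu$. It is closed under unions of all chains of length less than $\mu^{++}$.
\end{enumerate}
\end{definition}

By Fact \ref{facts} and nonforking amalgamation, $K_\lambda$ together with the saturated models of the sizes $\mu^+$ is a tractable class of one-vertex systems.

In a tractable class the usual back-and-forth arguments apply. Two limits over $X$ of the same cofinality are isomorphic over $X$. Two members of $E_{\mu^+}$ extending $X\in E_\mu$ are isomorphic over $X$. Each $\C\in E_{\mu^+}$ is universal and homogeneous for members of $E_\mu$, and the systems $\C\rest\delta$ form a universal chain along a club.

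The second part of the next lemma follows an argument of VanDieren \cite{VD}.

\begin{lemma}\label{limits}
Let $E$ be tractable.
\begin{enumerate}
\item If $Y$ is a $(\mu^+,\mu^+)$-limit over $X$, then $Y\rest\delta$ is a limit over $X\rest\delta$ for club many $\delta$.
\item Any two limits over $X\in E_\mu$ are isomorphic over $X$.
\end{enumerate}
\end{lemma}

\begin{pf}
(1) Write $Y$ as the union of a continuous chain $\seq{Y^\alpha:\alpha<\mu^+}$ with $Y^0=X$ and universal steps. For each basic type over a model $Y^\alpha_v\cap\gamma$, fix a realization in $Y_v^{\alpha+1}$ of its nonforking extension to $Y^\alpha_v$. For club many $\delta$, the chain $\seq{Y^\alpha\rest\delta:\alpha\leq\delta}$ lies in $E_\mu$, ends in $Y\rest\delta$, and contains the realizations fixed for $\alpha,\gamma<\delta$. It is full by Local Character, so (T3) applies.

(2) Take $Y^0\geq X$ in $E_{\mu^+}$ and let $Y^{n+1}$ be a $(\mu^+,\mu^+)$-limit over $Y^n$. Then $Y=\bigcup_nY^n$ is in $E_{\mu^+}$. For club many $\delta$, $Y\rest\delta$ is a $(\mu,\cf\delta)$-limit over $X$ by (T5) and a $(\mu,\omega)$-limit over $X$ by (1).
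\end{pf}

The members of $E$ that are limits over some member form a cofinal subclass. It contains every $E_{\mu^+}$ and is again tractable. \emph{From now on we replace each tractable class by this subclass.} In particular, let $\LL$ be the tractable class of limit models of $K$ of size less than $\lambda^{+\omega}$.

After this replacement, $X\leq Y$ in $E_\mu$ implies $X\cong Y$. We also have \emph{conjugation}: if $Y$ is a limit over $X$ and $p$ is basic over $X_v$, then some isomorphism $Y\cong X$ takes the nonforking extension of $p$ to $p$. Indeed, both are limits over some $X^0$ such that $p$ does not fork over $X^0_v$.

\section{Nonforking for Systems}\label{nfsec}

Fix a tractable class $E$ and $\C\in E_{\mu^+}$. A \emph{small} system is a member of $E_\mu$ below $\C$. To \emph{move} something \emph{over $B$} is to apply an automorphism of $\C$ that fixes $B$ pointwise.

\begin{theorem}\label{nf}
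There is a relation $A\ind XB$ on small systems $X\leq A,B$, which is invariant under isomorphisms and does not depend on $\C$, with the following properties.
\begin{enumerate}
\item {\bf Symmetry} and {\bf Monotonicity} in $A$ and $B$.
\item {\bf Extension:} $A\ind XX$. If $A\ind XB$ and $B\leq B'$, then $B'$ can be moved over $B$ so that $A\ind XB'$.
\item {\bf Conjugacy:} If $B$ and $B'$ are limits over $X$ with $A\ind XB$ and $A\ind XB'$, then $B$ can be moved onto $B'$ over $A$.
\item {\bf Weak Uniqueness:} Suppose that $X\leq B\leq C$, that $B$ is universal over $X$, and that $f$ is an automorphism fixing $B$. If $A\ind XC$ and $f(A)\ind XC$, then some automorphism fixing $C$ agrees with $f$ on $A$.
\item {\bf Local Character:} If $X\leq Y$ in $E_{\mu^+}$, then for club many $\delta$ we have $Y\rest\delta\ind{X\rest\delta}C$ for all $C\in E_\mu$ with $X\rest\delta\leq C\leq X$.
\item {\bf Transitivity:} Let $X\leq B\leq C$. Then $A\ind XC$ iff $A\ind XB$ and $W\ind BC$ for some $W\geq A,B$.
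\item {\bf Marks:} If $A\ind XB$, then every mark over $X_v$ that lies in $A_v$ is free from $B_v$ over $X_v$.
\end{enumerate}
\end{theorem}

A \emph{tower} is a continuous chain $\seq{Y^\alpha:\alpha\leq\gamma}$ in $E_{\mu^+}$, where $\gamma\leq\mu^+$, together with elements $b_\alpha\in Y^{\alpha+1}_{v_\alpha}$ that are basic over $Y^\alpha_{v_\alpha}$. Its \emph{bottom} is $Y^0$ and its \emph{top} is $Y^\gamma$. An \emph{extension} of it is a tower $\seq{Z^\alpha:\alpha\leq\gamma}$ with the same $b_\alpha$, such that $Y^\alpha\leq Z^\alpha$ and $b_\alpha$ is free from $Z^\alpha_{v_\alpha}$ over $Y^\alpha_{v_\alpha}$.

Two towers with the same bottom can be completed to a rectangle, as in \cite[\S9]{Bo}: use (T1) at each square, and (T5) and Continuity at limits. So they have extensions with a common top, where the bottom of each extension is the top of the other tower.

Let $X$ be small, and let $\tw$ be a tower whose bottom extends $X$. Let $A$ be a limit over $X$, of size $\mu$, below the top of $\tw$. A pair $(A',C)$ of small extensions of $X$ is \emph{standard for $(\tw,A)$} if there are an extension $\uw$ of $\tw$ and an isomorphism from $\C$ onto the top of $\uw$ that fixes $X$, maps $A'$ onto $A$, and maps $C$ into the bottom of $\uw$. We say that $(\tw,A)$ is \emph{decisive over $X$} if, whenever $(A',C)$ and $(A'',C)$ are standard, $A'$ can be moved onto $A''$ over $C$.

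\begin{lemma}\label{decisive}
Let $\C$ be a $(\mu^+,\mu^+)$-limit over $X^*$. For club many $\delta$ there is a tower $\tw$ such that $(\tw,\C\rest\delta)$ is decisive over $X^*\rest\delta$ and $(\C\rest\delta,C)$ is standard for every small $C$ with $X^*\rest\delta\leq C\leq X^*$. Hence there is a decisive pair over every small system.
\end{lemma}

\begin{pf}
For $\ell=1,2$ and $i<\mu^+$ we build towers $\tw^\ell_i$ of length $i$, each extended by initial segments of the later ones. We also build a continuous universal chain $\seq{X_i:i<\mu^+}$ in $E_\mu$ with $X_0\leq X^*$, and increasing embeddings $e_i^\ell$ of $X_i$ into the bottom of $\tw_i^\ell$. We take unions at limits. New elements at stage $i$ come from the $i$th piece of a partition of $\mu^+$ into sets of size $\mu^+$.

Let $A_i^\ell$ be the top of $\tw_i^\ell$ restricted to $i$. Stage $i$ has three steps.
\begin{enumerate}
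\item[(a)] Ask whether there are $C\geq X_i$ in $E_\mu$, extensions $\uw^\ell$ of $\tw_i^\ell$, and embeddings $f^\ell\supseteq e_i^\ell$ of $C$ into their bottoms, with the following property: no amalgam of the two tops identifies $f^1$ with $f^2$ pointwise and $A_i^1$ with $A_i^2$ setwise. If so, continue with $\uw^\ell$, $C$, $f^\ell$ in place of $\tw^\ell_i$, $X_i$, $e^\ell_i$.
\item[(b)] Add a level to each tower, whose distinguished element realizes the nonforking extension of a basic type over a vertex of an earlier level. By bookkeeping, every such type is treated $\mu^+$ times.
\item[(c)] Choose $X_{i+1}$ and $e^\ell_{i+1}$ by a back-and-forth step, so that each $e^\ell=\bigcup_ie_i^\ell$ will be onto the final bottom.
\end{enumerate}

By Local Character of the frame, the two final towers are full. So their tops $A^1$ and $A^2$ are limits over their bottoms, and $e^2(e^1)^{-1}$ extends to an isomorphism $g:A^1\cong A^2$. For club many $\delta$, we have $A^\ell_\delta=A^\ell\rest\delta$, this system is a limit over $e^\ell(X_\delta)$, and $g(A^1_\delta)=A_\delta^2$. At such a $\delta$ the answer in (a) was no, since otherwise $g$ would give the forbidden amalgam.

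So any two standard pairs for $(\tw^1_\delta,A^1_\delta)$ with the same $C$ can both be matched with one fixed standard pair for $(\tw^2_\delta,A^2_\delta)$. Thus $(\tw^1_\delta,A^1_\delta)$ is decisive. The final tower witnesses that $(A^1_\delta,C)$ is standard for each $C$ in its bottom. Finally, the bottom and top of that tower are isomorphic, as a pair, to $(X^*,\C)$, and every small system is isomorphic to $X^*\rest\delta$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{nf}]
Let $(\tw,A)$ and $(\uw,C)$ be decisive over $X$. Identify the bottoms of the towers over $X$ and complete the rectangle. This gives limits $A_0,C_0$ over $X$ such that $(A_0,C_0)$ is standard for $(\tw,A)$ and $(C_0,A_0)$ is standard for $(\uw,C)$.

Suppose that $(A',C')$ is standard for $(\tw,A)$ and $C'$ is a limit over $X$. Move $C'$ onto $C_0$ over $X$, and then the image of $A'$ onto $A_0$ over $C_0$. It follows that $(C',A')$ is standard for $(\uw,C)$. So, for pairs of limits over $X$, being standard is symmetric and independent of the tower, and the standard pairs form a single orbit over $X$.

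Define $A\ind XB$ to mean that $A\leq A'$ and $B\leq B'$ for some standard pair $(A',B')$ of limits over $X$. The second coordinate of a standard pair can be shrunk. After a move over it, it can also be enlarged, since the bottom of a tower is universal. This gives (1) and (2), and (3) is decisiveness with the coordinates exchanged. For (5), extend $Y$ to a limit over $X$ and apply Lemma \ref{decisive}.

(4) Shrink $B$ to a limit over $X$. Enlarge $A$ and $f(A)$ to limits $A^1,A^2$ over $X$ with $A^\ell\ind XC$. Composing $f$ with a move over $C$, we may assume that $A^1=A^2$, by (3). Enlarge $C$ to a limit over $X$, keeping $A^1\ind XC$. By (3) again, some $\sigma$ fixing $A^1$ maps $B$ onto $C$. Then $\sigma f\sigma^{-1}$ fixes $C$ and agrees with $f$ on $A$.

(6) We claim that, given $X\leq B$, there are a limit $A^0$ over $X$, a limit $C^0$ over $B$, and $W^0\geq A^0,B$ such that $A^0\ind XC^0$ and $W^0\ind BC^0$.

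Assume the claim for $X$ and $B$. By (2), we may take $C$ to be a limit over $B$. If $A\ind XC$, enlarge $A$ to a limit $A'$ over $X$ with $A'\ind XC$. Move $C^0$ onto $C$ over $B$, and then $A^0$ onto $A'$ over $C$. The image of $W^0$ is the required $W$.

Conversely, suppose that $A\ind XB$ and $W\ind BC$ with $W\geq A,B$. After a move over $B$ we have $A\leq A^0$. Take $W'\geq W,W^0$. Move $C$ over $W$, and $C^0$ over $W^0$, so that both are independent from $W'$ over $B$. By (3) they are conjugate over $W'$, so $A\ind XC$.

To prove the claim, use Lemma \ref{decisive} and write $X_\delta=X^*\rest\delta$ and $A_\delta=\C\rest\delta$. Up to isomorphism, $X=X_\delta$ and $X_\epsilon$ is a limit over $B$, for some $\delta<\epsilon$ in the club. Put $A^0=A_\delta$ and $W^0=A_\epsilon$. If $B$ is a limit over $X$, we may instead arrange that $B=X_\epsilon$, and any limit $C^0\leq X^*$ over $B$ works. So (6) holds when the middle system is a limit over the base. In general, choose a limit $C^0\leq X^*$ over $B$ with $C^0\ind BX_\epsilon$. The case just proved, applied to $B\leq X_\epsilon\leq A_\epsilon$, gives $C^0\ind BA_\epsilon$.

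(7) If this fails, then for club many $\delta$ some mark $\bar a_\delta$ over $(X_\delta)_v$ that lies in $(A_\delta)_v$ is not free from some later $(X_\epsilon)_v$. This is because the standard pairs form a single orbit. By Local Character of the frame and Fodor's lemma, there are $\bar a$ and $\gamma$ such that, for stationarily many $\delta$, we have $\bar a_\delta=\bar a$ and $\bar a$ is free from $(X_\delta)_v$ over $(X_\gamma)_v$. Two such $\delta$ that are far enough apart give a contradiction.
\end{pf}

\begin{lemma}\label{pointed}
Suppose that $N\ind FG^\ell$ for $\ell=1,2$, and that $b_1\in G^1_v$ and $b_2\in G^2_v$ realize the same rigid type over $F$. Then $G^2$ can be moved over $N$ so that $b_2=b_1$ and $N\ind FC$ for some $C\geq G^1,G^2$.
\end{lemma}

\begin{pf}
By Extension and Conjugacy we may assume that $G^1=G^2=G$. Take a limit $B$ over $F$ with $B\ind FG$. Then $b_1$ and $b_2$ realize the nonforking extension of their type over $B_v$, which is rigid by conjugation. So some $\tau$ fixing $B$ sends $b_2$ to $b_1$. Choose a small $C\geq B,G$ with $\tau(C)=C$.

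Move $B$, $C$, and $\tau$ over $G$ so that $N\ind FC$. Then $\tau(N)\ind FC$ as well. By Weak Uniqueness, some $\rho$ fixing $C$ agrees with $\tau$ on $N$. Move $G^2$ by $\rho^{-1}\tau$.
\end{pf}

\section{Dominated Triples}\label{domsec}

Fix a tractable class $E$, a vertex $v$, and $r\in\{1,2\}$. A \emph{triple} is $(F,N,\bar a)$, where $F\leq N$ in $E_\mu$ and $\bar a\in N_v$ is a mark of length $r$ over $F_v$. We call $F$ its \emph{face} and $N$ its \emph{top}, and we often omit $\bar a$. A triple is a system indexed by $V\times2$. Extensions have the same size unless stated otherwise.

\begin{definition}
An extension $(F',N')$ of $(F,N)$ is \emph{independent} if $N\ind FF'$. The triple $(F,N)$ is \emph{dominated} if all of its extensions are independent. It is \emph{weakly dominated} if, for every extension $(F',N')$ and every vertex $w$, each element of $F'_w$ that is basic over $F_w$ is free from $N_w$ over $F_w$.
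\end{definition}

By Theorem \ref{nf}, dominated triples are weakly dominated, and every $F'\geq F$ is the face of an extension of $(F,N)$. Call a chain of triples \emph{proper} if its faces and its tops both form universal chains. The union of a proper chain of length at most $\mu^+$ is a triple, by Lemma \ref{cont}.

\begin{lemma}\label{ap}
Let $Y^1$ be an independent extension of a triple $Y$, and let $Y^2$ be any extension of $Y$. Then they have an amalgam that is an independent extension of $Y^2$. In it, each element of a vertex of $Y^\ell$ that is basic over the corresponding vertex of $Y$ is free from the corresponding vertex of $Y^{3-\ell}$.
\end{lemma}

\begin{pf}
Write $Y=(F,N)$ and $Y^\ell=(F^\ell,N^\ell)$, and arrange that $N^1\ind NN^2$. By Transitivity, $F^1\ind FN^2$, and there is $F^3\geq F^1,F^2$ with $F^3\ind{F^2}N^2$. So $\bar a$ is free from $F^3_v$, and $(F^3,N^3)$ is an amalgam for any $N^3$ that contains everything. The last assertion is Theorem \ref{nf}(7).
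\end{pf}

\begin{lemma}\label{dense}
Above every triple there is a continuous chain $\seq{Y_\alpha:\alpha<\mu^+}$ of dominated triples in which the face and top of $Y_{\alpha+1}$ are universal over those of $Y_\alpha$.
\end{lemma}

\begin{pf}
Build a continuous chain of triples with this universality. Whenever $Y_\alpha$ is not dominated, make $Y_{\alpha+1}$ an extension that is not independent. By Theorem \ref{nf}(5), $Y_{\delta+1}$ is an independent extension of $Y_\delta$ for club many $\delta$. Restrict the chain to this club.
\end{pf}

Suppose that $Y\leq Z$ are triples, and that $c$ lies in a vertex of $Z$ and is basic over the corresponding vertex of $Y$. Call $c$ \emph{placeable} if the following holds. Whenever $Y'$ is an independent extension of $Y$ and $b$, in the same vertex of $Y'$, realizes the type of $c$, there is an amalgam of $Z$ and $Y'$ over $Y$ that identifies $c$ with $b$.

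\begin{lemma}\label{place}
Let $Y=(F,N)$ be weakly dominated and $Y<Z=(G,L)$. Every $c\in G_w$ whose type is rigid over $F$ is placeable. Moreover, $Z$ has a placeable element.
\end{lemma}

\begin{pf}
Let $c$ be as stated, and let $Y'=(F',N')$ and $b$ be given. Work in a member of $E_{\mu^+}$ that contains $L$ and $N'$ over $N$.

Apply Lemma \ref{dense} to marks of length 1 at $w$. By conjugation and rigidity, there is a dominated triple $(F,F_c,c)$. Take $G'\geq G,F_c$ and move it over $G$ so that $G'\ind GL$. Then $\bar a$ is free from $G'_v$. By weak domination, $c$ is free from $N_w$, so $F_c\ind FN$.

By Lemma \ref{pointed}, we can move $Y'$ over $N$ so that $b=c$ and $N\ind FC$ for some $C\geq F_c,F'$. Transitivity gives $N_c\geq N,F_c$ with $N_c\ind{F_c}C$. Now the triple $(F_c,N_c,\bar a)$ has an independent extension with face $C$ that contains $Y'$. It also has an extension with face $G'$ that contains $Z$. Amalgamate these by Lemma \ref{ap}.

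If $G\neq F$, then (T4) provides such a $c$. If $G=F$, choose $c\in L_w$ whose type is rigid over $N$. Given $(F',N')$ and $b$, let $L'$ be an amalgam of $L$ and $N'$ over $N$ that identifies $c$ with $b$. Then $(F',L')$ is the required amalgam.
\end{pf}

The next proof is modeled on \cite[II.4.3]{Sh}.

\begin{lemma}\label{absorb}
Let $\seq{Y^\alpha:\alpha\leq\delta}$ be a full chain of weakly dominated triples of size $\mu$, each $Y^{\alpha+1}$ an independent extension of $Y^\alpha$. Then every extension $Z$ of $Y^0$ embeds into $Y^\delta$ over $Y^0$.
\end{lemma}

\begin{pf}
For each $\alpha$ and each basic type $p$ over a vertex of $Y^\alpha$, reserve $\mu$ of the stages $\beta$ given by fullness, with realizations $b_\beta$. The reserved sets can be chosen pairwise disjoint.

Build a continuous proper chain $Z^\alpha\geq Y^\alpha$ with $Z^0=Z$. Once $Z^\alpha$ is built, assign to each element of a vertex of $Z^\alpha$ that realizes such a $p$ its own stage reserved for $p$. At stage $\beta$, amalgamate $Z^\beta$ with $Y^{\beta+1}$ over $Y^\beta$, identifying the assigned element with $b_\beta$ if this is possible. Then enlarge the amalgam to keep the chain proper.

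Suppose that $Y^\delta\neq Z^\delta$, and take a placeable $c$. Choose $\alpha$ such that $c$ appears in $Z^\alpha$ and its type does not fork over the corresponding vertex of $Y^\alpha$. Let $\beta$ be the stage assigned to $c$ at $\alpha$. By Lemma \ref{ap}, a fresh copy of $Y^{\beta+1}$ over $Y^\beta$ lies in an independent extension of $Y^\delta$ in which the copy of $b_\beta$ realizes the type of $c$. Since $c$ is placeable, the identification at stage $\beta$ was possible. So $c=b_\beta$, contradicting that the type of $c$ is nonalgebraic.
\end{pf}

\begin{theorem}\label{derived}
The dominated triples form a tractable class, which is cofinal among all triples.
\end{theorem}

\begin{pf}
Cofinality and (T1) follow from Lemmas \ref{ap} and \ref{dense}.

In the chain of Lemma \ref{dense}, each $Y_{\alpha+\mu}$ is universal over $Y_\alpha$ by Lemma \ref{absorb}. By induction on its length, the union of any universal chain of dominated triples is isomorphic, by back and forth, to a term of such a chain. This gives (T2).

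For (T3), run the proof of Lemma \ref{absorb} with $Z=Y^0$ and each $Z^{\alpha+1}$ dominated and universal over $Z^\alpha$.

For (T4), a placeable element of a dominated $Z$ has a rigid type: amalgamate each of two realizations with $Z$, and amalgamate the results over $Z$. Now use both parts of Lemma \ref{place}.

For (T5), we first show that a weakly dominated $Y=(F,N)$ of size $\mu^+$ is the union of a universal chain of dominated triples of size $\mu$. Along a club, the triples $Y\rest\gamma$ form a chain of independent extensions whose faces and tops grow universally. We check that each of them is weakly dominated.

Let $Z\geq Y\rest\gamma$, and let $c$, in vertex $w$ of the face of $Z$, be basic over $F_w\cap\gamma$. Apply Lemma \ref{ap} successively along the club, keeping the chain proper. This gives an extension of $Y$ of size $\mu^+$ that contains $Z$ and in which $c$ is free from $F_w$ over $F_w\cap\gamma$. Since $Y$ is weakly dominated, $c$ is free from $N_w$, and so from $N_w\cap\gamma$.

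By Lemma \ref{absorb}, every extension of $Y\rest\gamma$ now embeds into a later $Y\rest\epsilon$. So $Y\rest\gamma$ is dominated and the chain is universal.

Conversely, the union of a universal chain of length $\mu^+$ is a triple, so it has a dominated extension. That extension is also such a union, so the two are isomorphic. Thus dominated and weakly dominated triples coincide in size $\mu^+$. Finally, the union of a chain of these is a triple by Lemma \ref{cont}(b), and it is weakly dominated by Local Character and Continuity of the frame.
\end{pf}

Let $E[r]$ be this class for $v=\bot$, reduced to its limits as in Section \ref{presec}. The face and top of a universal extension in $E[r]$ are universal extensions in $E$.

\begin{lemma}\label{crit}\leavevmode
\begin{enumerate}
\item A triple is in $E[r]$ iff it is the union of a chain $\seq{Y^m:m<\omega}$ of triples such that every extension of $Y^m$ embeds into $Y^{m+1}$ over $Y^m$.
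\item If $(F,N)\in E[r]$, $F'$ is a limit over $F$, and $N\ind FF'$, then some small $N'$ makes $(F',N')$ an extension of $(F,N)$ in $E[r]$.
\end{enumerate}
\end{lemma}

\begin{pf}
For (1), interleave the chain with a universal chain of dominated triples. For (2), take a limit over $(F,N)$ and move its face onto $F'$ over $N$ by Conjugacy.
\end{pf}

\begin{pf}[Proof of Lemma \ref{cont} for length 2]
We first note:
\begin{itemize}
\item[$(*)$] If $(M,N,a)\in\LL[1]$ and $(a,b)$ is a mark over $M$, then $b$ is free from $N$ over $M$.
\end{itemize}
Indeed, by Symmetry of the frame, $a$ is free from some limit model $M'\succ M$ that contains $b$. So $N\ind MM'$, and Theorem \ref{nf}(7) applies.

(a) Take a universal chain $(M_i',N_i,a')$ in $\LL[1]$ of length $\delta$, where $M_0\prec M_0'$ and $a'$ realizes the nonforking extension of $tp(a/M_0)$. By back and forth over $M_0$, we may assume that the chains $\seq{M_i}$ and $\seq{M_i'}$ are cofinal in each other. By Uniqueness we may assume that $a'=a$. By $(*)$, $b$ is free from each $N_i$, and so from $\bigcup_iN_i$.

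(b) Let $M=\bigcup_iM_i$. By (a), it suffices to show that $\bar a$ is a mark over $M\rest\gamma$ for club many $\gamma$. This is clear if $\cf\delta=\mu^+$, so assume that $\delta\leq\mu$. Take $\gamma$ in the club of Theorem \ref{nf}(5) for every pair $M_i\prec M$, and large enough that $\bar a$ is a mark over each $M_i\rest\gamma$. Since $M$ is saturated, $tp(\bar a/M\rest\gamma)$ is realized by some $\bar b$ in some $M_i$. Then $\bar b$ is a mark over $M_i\rest\gamma$, and hence over $M\rest\gamma$ by Theorem \ref{nf}(7). So the same is true of $\bar a$.
\end{pf}

\section{Cubes}\label{cubesec}

From now on $E$ ranges over the classes $\LL[r_1]\cdots[r_m]$. A member of $E[r][r']$ is a square: it consists of $(F,A,\bar a)\leq(C,N,\bar a)$ in $E[r]$ and a mark $\bar c$ in $C_\bot$. By domination $A\ind FC$, so $\bar c$ is free from $A_\bot$.

\begin{lemma}\label{square}
Let $X\in E[r][r']$ be as above.
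\begin{enumerate}
\item The transposed square $(F,C,\bar c)\leq(A,N,\bar c)$, with the mark $\bar a$, is in $E[r'][r]$.
\item If $r=r'=1$, then $(F,N,(a,c))\in E[2]$.
\end{enumerate}
Both operations preserve universal extensions.
\end{lemma}

\begin{pf}
Consider the triples $(F,C,\bar c)$, $(A,N,\bar c)$, and $(F,N,(a,c))$ extracted from $X$. We show that any extension of one of them is contained in the triple extracted in the same way from some extension of $X$. Since $X$ is the union of a universal $\omega$-chain, Lemma \ref{crit}(1) then puts the extracted triple in the right class, and universal extensions are preserved.

(i) Let $(F',C')$ extend $(F,C,\bar c)$. We may assume that $F'$ is a limit over $F$ and that $C'\ind CN$. Then $\bar a$ is free from $C'_\bot$, so $A\ind FF'$. Lemma \ref{crit}(2) gives $(F',A')\geq(F,A)$ in $E[r]$. Let $L$ contain everything, and extend $(C',L,\bar a)$ to a member of $E[r]$. Together with $(F',A')$, this is an extension of $X$.

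(ii) Let $(A',N')$ extend $(A,N,\bar c)$. Extend $(F,A',\bar a)$ to $(F'',A'')\in E[r]$, placed so that $A''\ind{A'}N'$. Then $\bar c$ is free from $A''_\bot$. By (i), $(F,C,\bar c)$ is dominated, so $C\ind FA''$. Transitivity gives $C''\geq C,F''$ with $C''\ind{F''}A''$. So $\bar a$ is free from $C''_\bot$, and we finish as in (i).

By (i) and (ii), the transpose of $X$ is a triple over $E[r']$. The same holds with $r$ and $r'$ exchanged. So the two classes are cofinal in each other under transposition, and Lemma \ref{crit}(1) gives (1).

(iii) Let $(F',N')$ extend $(F,N,(a,c))$, with $F'$ a limit over $F$. As in (i), find $(F',A')\geq(F,A)$ in $E[1]$. By using (1) to put the mark $a$ first and then passing to faces, we see that $(F'_\bot,A'_\bot,a)\in\LL[1]$. By $(*)$, $c$ is free from $A'_\bot$. Now argue as in (ii), with $(F'',A'')=(F',A')$.
\end{pf}

So the order in which marks are adjoined does not matter. For a finite set $T$, let $E[T]$ be obtained by adjoining a mark $a_k$ of length 1 for each $k\in T$. Its members are \emph{cubes} $X=\seq{X_s:s\subseteq T}$ with $X_s\in E$. Each $a_k$ is free from $(X_{T\setminus k})_\bot$ over $(X_\emptyset)_\bot$.

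By reordering and passing to faces and tops, every subcube $\seq{X_{R\cup s}:s\subseteq S}$, for disjoint $R,S\subseteq T$, is in $E[S]$. Passing to a subcube preserves universal extensions. In particular every edge of a cube is dominated, which gives the following.

\begin{lemma}\label{oneall}
Let $Y\in\LL[T]$, and let $h_j$ and $h_k$ be embeddings of $Y_{T\setminus j}$ and $Y_{T\setminus k}$ into one model that agree on $Y_{T\setminus\{j,k\}}$. If $h_k(a_j)$ is free from $h_j(Y_{T\setminus j})$, then $h_j(a_k)$ is free from $h_k(Y_{T\setminus k})$.
\end{lemma}

\begin{pf}
By domination, the two images are independent over the image of $Y_{T\setminus\{j,k\}}$. Apply Theorem \ref{nf}(7).
\end{pf}

\begin{lemma}\label{shift}
Let $X\in E[1][1]$ be as above, and suppose that $a$ and $c$ have the same type over $F_\bot$. Then there is an embedding $e:A\to C$ that fixes $F$ and sends $a$ to $c$.
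\end{lemma}

\begin{pf}
Write $X$ as the union of a chain $\seq{X^m:m<\omega}$ with universal steps. We find automorphisms $g_m$ such that $g_m$ fixes $F^{m+1}$, sends $a$ to $c$, and maps $A^m$ into $C^{m+2}$, and such that $g_{m+1}$ agrees with $g_m$ on $A^m$. Then $e=\bigcup_mg_m\rest A^m$ works.

At step $m$ we first find $g$ that fixes $F$, sends $a$ to $c$, and, if $m>0$, agrees with $g_{m-1}$ on $A^{m-1}$. For $m=0$, use (T4). For $m>0$, both $A^{m-1}$ and $g_{m-1}(A^{m-1})$ are independent from $F$ over $F^{m-1}$ by domination, so Weak Uniqueness applies.

Take $L\geq C^{m+1},g(A^m)$. The triple $(F^{m+1},L,c)$ extends $(F^{m+1},C^{m+1},c)$, so some $\sigma$ fixing $C^{m+1}$ moves $L$ into $C^{m+2}$. Put $g_m=\sigma g$.
\end{pf}

\section{Filling Cubes}\label{fillsec}

Let $X\leq Y$ in $E[T]_\lambda$, let $Q\subseteq T$, and let $\C\in E_{\lambda^+}$. A \emph{$Q$-boundary map} consists of embeddings $h_0:X_T\to\C$ and $h_k:Y_{T\setminus k}\to\C$, for $k\in Q$, such that:
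\begin{itemize}
\item $h_j=h_k$ on $Y_{T\setminus\{j,k\}}$, and $h_0=h_k$ on $X_{T\setminus k}$;
\item $h_0(a_k)$ is free from $h_k(Y_{T\setminus k})_\bot$ over $h_0(X_\emptyset)_\bot$.
\end{itemize}

We first fill a subcube, at the cost of one duplicate coordinate for each face. The exchange of a coordinate with its duplicate adapts Shelah's argument for stable systems of models in \cite[XII.2]{Sh1}.

\begin{lemma}\label{partial}
Let $T=Q\cup\{k':k\in Q\}$, where the $k'$ are new and distinct. Let $X\leq Y\leq Z$ in $E[T]_\lambda$, with $Z$ universal over $Y$. Suppose that for each $k\in Q$ there is an embedding $e_k:Z_{T\setminus k'}\to Z_{T\setminus k}$ that fixes $Z_{T\setminus\{k,k'\}}$, sends $a_k$ to $a_{k'}$, and maps $W_{s\cup k}$ into $W_{s\cup k'}$ for all $W\in\{X,Y,Z\}$ and $s\subseteq T\setminus\{k,k'\}$.

Then for each $Q$-boundary map there is $H:Y_Q\to\C$ that agrees with $h_0$ on $X_Q$ and with each $h_k$ on $Y_{Q\setminus k}$.
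\end{lemma}

\begin{pf}
We use induction on $|Q|$, for all $E$ at once. If $Q$ is empty, extend $h_0$ to $Y$. Otherwise fix $q\in Q$, and put $Q^-=Q\setminus q$ and $T^-=T\setminus\{q,q'\}$.

Let $P=h_q(Y_{T^-})$. The image of $(a_{q'},a_q)$ is a mark over $P_\bot$, as witnessed by $h_q(Y_{T\setminus q})_\bot$. Form the triple with face $P$, this mark, and a small top containing the ranges of all the $h$'s. Extend it to a member of $E[2]_{\lambda^+}$, which we may take to be $(\mathfrak P,\C)$.

By Lemma \ref{square}, the triples $(W_s,W_{s\cup\{q,q'\}})$, for $s\subseteq T^-$, form a member of $E[2][T^-]$ for each $W\in\{X,Y,Z\}$. These three cubes satisfy the hypotheses for $Q^-$. The maps $h_0$ and $h_k$, for $k\in Q^-$, form a $Q^-$-boundary map into $(\mathfrak P,\C)$.

By induction there is $G:Y_{Q^-\cup\{q,q'\}}\to\C$ that maps $Y_{Q^-}$ into $\mathfrak P$ and agrees with $h_0$ and with the $h_k$ for $k\in Q^-$. Extend $G$ to an embedding of the triple $(Z_{Q^-},Z_{Q^-\cup\{q,q'\}})$ into $(\mathfrak P,\C)$.

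Put $F=G(Y_{Q^-})$, $A=G(Y_Q)$, and $B=G(Z_{Q^-})$. Take a small $C\leq\mathfrak P$ containing $B$ and $P$. The map $Ge_qG^{-1}$ on $G(Z_Q)$ extends to an automorphism $f$ fixing $B$, and $B$ is universal over $F$. The systems $A$ and $f(A)$ are dominated over $F$ by the images of $a_q$ and $a_{q'}$, respectively, and both of these are free from $C_\bot$. By Weak Uniqueness, some $\rho$ fixing $C$ agrees with $f$ on $A$. That is, $\rho G=Ge_q$ on $Y_Q$.

Put $H=\rho^{-1}h_qe_q\rest Y_Q$. On $Y_{Q^-}$ this is $h_q$, because $\rho$ fixes $P$. For $k\in Q^-$, the map $e_q$ sends $Y_{Q\setminus k}$ into $Y_{(Q^-\setminus k)\cup q'}$, where $h_q=h_k=G$. So $H=\rho^{-1}Ge_q=G=h_k$ on $Y_{Q\setminus k}$. The same computation shows that $H=h_0$ on $X_Q$.
\end{pf}

We now remove the loss of coordinates.

\begin{theorem}\label{fill}
Let $S=\{1,\dots,n\}$ with $n\geq1$, and let $X\leq Y$ in $\LL[S]_\lambda$. Suppose that either
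\begin{enumerate}
\item[(i)] $Y$ is a limit over $X$, or
\item[(ii)] $X$ and $Y$ are the face and top of a member of $\LL[S][1]$.
\end{enumerate}
Then every $S$-boundary map extends to an embedding of $Y_S$ into $\C$.
\end{theorem}

\begin{pf}
{\bf An infinite cube.} Let $\Omega=S\cup J$, where $J$ has order type $\omega$ and is partitioned into infinite sets $J_k$ for $k\in S$. In case (ii), also adjoin an index $*$ for the last mark. Exhaust the indices by increasing finite sets $\Omega_m$, starting with the indices of the given cube.

Choose cubes $W^m\in\LL[\Omega_m]_{\lambda^+}$ as follows. The cube $W^0$ extends $X$ in case (i), and extends the given $(n+1)$-dimensional cube in case (ii). The $\Omega_m$-face of $W^{m+1}$ extends $W^m$. Each $a_j$ with $j\in J_k$ realizes a nonforking extension of the type of $a_k$. Put $W[s]=\bigcup_mW^m_{s\cap\Omega_m}$. Each $W[s]$ is the directed union of the $W[s_0]$ with $s_0\subseteq s$ finite.

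Let $T$ be a finite set of indices, and let $R$ be a cofinite set disjoint from $T$. The system $\seq{W[R\cup s]:s\subseteq T}$ is the union of a chain of subcubes of the $W^m$, so it is in $\LL[T]$ by (T5). For each such cube, and each two indices in $T$ whose marks have the same type, fix an embedding as in Lemma \ref{shift}.

Choose $\delta<\epsilon<\zeta<\lambda^+$ that are closed under these countably many embeddings. We also require that the three restrictions of each of these cubes are cubes, each a limit over the previous one. For $s\subseteq\Omega$, define $X[s]$, $Y[s]$, $Z[s]$ to be
\[
W[s]\cap\delta,\quad W[s]\cap\epsilon,\quad W[s]\cap\zeta
\]
in case (i), and
\[
W[s]\cap\epsilon,\quad W[s\cup*]\cap\epsilon,\quad W[s\cup*]\cap\zeta
\]
in case (ii). Up to isomorphism, the given cubes are $X_s=X[J\cup s]$ and $Y_s=Y[J\cup s]$. So we are given $h_0$ on $X[\Omega]$ and $h_k$ on $Y[\Omega\setminus k]$ for $k\in S$.

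{\bf The extension.} For finite $L\subseteq J$, call $f:Y[\Omega\setminus L]\to\C$ \emph{good} if it agrees with $h_0$ on $X[\Omega\setminus L]$ and with each $h_k$ on $Y[\Omega\setminus(L\cup k)]$. Choose $k'\in J_k$ for each $k\in S$, and let $L_0$ be the set of these. Lemma \ref{partial}, applied to the cubes with $T=S\cup L_0$ and $R=\Omega\setminus T$, gives a good $f_0$ for $L_0$.

Suppose that $f_m$ is good for $L_m$. Let $j=\min L_m$ and $Q=S\cup j$. Choose a set $Q'\subseteq J$ of duplicates for the members of $Q$, all above $\max L_m$. Consider the cubes with $T=Q\cup Q'$ and $R=\Omega\setminus(T\cup L_m)$. The face of $Y$ that omits $j$ is $Y[\Omega\setminus L_m]$. So $h_j=f_m$, together with the restrictions of $h_0,\dots,h_n$, is a $Q$-boundary map; the freeness condition at $j$ follows from the one at 1 by Lemma \ref{oneall}.

Lemma \ref{partial} now gives a good $f_{m+1}$ for $L_{m+1}=(L_m\setminus j)\cup Q'$ that agrees with $f_m$ on $Y[\Omega\setminus(L_m\cup L_{m+1})]$.

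Since $\min L_m$ tends to infinity, $f_m\rest Y[s]$ is eventually defined and constant for each finite $s$. The union of these eventual values is an embedding of $Y[\Omega]$ that extends the boundary map.
\end{pf}

\begin{theorem}\label{prime}
Let $X\in\LL[S]_{\lambda^+}$, where $S=\{1,\dots,n\}$ and $n\geq1$, and let $N$ be $\lambda^+$-saturated. Let $h_k:X_{S\setminus k}\to N$, for $k\in S$, be embeddings such that $h_j=h_k$ on $X_{S\setminus\{j,k\}}$. Let $c_k\in N$ equal $h_j(a_k)$ for all $j\neq k$. Suppose that, for some $k$, $c_k$ realizes $h_k(tp(a_k/X_{S\setminus k}))$.
\begin{enumerate}
\item The $h_k$ extend to an embedding $X_S\to N$ that sends each $a_k$ to $c_k$.
\item If $N=X'_S$ for a cube $X'$ of size $\lambda^+$ with marks $c_k$, and the $h_k$ map each proper vertex of $X$ onto that of $X'$, then this embedding can be chosen onto.
\end{enumerate}
\end{theorem}

\begin{pf}
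By Lemma \ref{oneall}, the condition on $c_k$ holds for every $k$. We may assume that $\|N\|=\lambda^+$. Write $X$ as the union of a continuous chain $\seq{X^\alpha:\alpha<\lambda^+}$ in $\LL[S]_\lambda$, with each step a limit.

There is a suitable embedding of $X^0_S$. For $n=1$ this is equality of types. For $n>1$ it is Theorem \ref{fill}(ii), with $h_n$ in the role of $h_0$. Extend it along the chain by Theorem \ref{fill}(i). This proves (1).

For (2), note that the image of $X^\alpha$ is a member of $\LL[S]_\lambda$ below $X'$. So Theorem \ref{fill}(i) also applies to the inverse map, and we can go back and forth.
\end{pf}

\section{Good Frames}\label{gfsec}

In this section, a \emph{cube} is a member of some $\LL[S]_{\lambda^+}$. For every saturated $M$ of size $\lambda^+$ and all basic types $p_1,\dots,p_n$ over $M$, there is a cube with base $M$ whose marks realize the $p_k$. Indeed, there is a cube whose base extends $M$ and whose marks realize the nonforking extensions. Its base is isomorphic to $M$ over a submodel of size $\lambda$ over which no $p_k$ forks.

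By stability in $\lambda$ and Fact \ref{facts}(4), $K^*$ consists of the directed unions of saturated models of size $\lambda^+$. So it is an AEC. We now describe all of its models.

\begin{definition}
Let $I$ be a partial order in which each element has finitely many predecessors. A \emph{presentation} on $I$ consists of saturated models $M[s]$ of size $\lambda^+$, increasing with the finite initial segments $s$ of $I$, and of elements $a_x$ and basic types $p_x$ over $M[\{y:y<x\}]$ for $x\in I$. We require the following. If $s$ is a finite initial segment and $T$ is its set of maximal elements, then
\[
\seq{M[(s\setminus T)\cup u]:u\subseteq T}
\]
is a cube whose marks $a_x$ realize nonforking extensions of the $p_x$.

For an arbitrary initial segment $J$, let $M[J]$ be the directed union of the $M[s]$ with $s\subseteq J$.
\end{definition}

By induction on $|J|$, Local Character shows that each basic type over $M[J]$ does not fork over some $M[s]$ with $s$ finite. Similarly, Continuity shows that $a_x$ is free from $M[J]$ whenever $J$ contains the predecessors of $x$ but not $x$.

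\begin{lemma}\label{step}
Fix a presentation on $I$, a finite initial segment $t$, and a basic type $p$ over $M[t]$.
\begin{enumerate}
\item The presentation extends to $I\cup\{x\}$, where $x$ is a new element whose set of predecessors is $t$, and $p_x=p$.
\item For any such extension, suppose that $h:M[I]\to N\in K^*$ and that the type of $c\in N$ over $h(M[I])$ is a nonforking extension of $h(p)$. Then $h$ extends to $M[I\cup\{x\}]$ with $a_x\mapsto c$.
\end{enumerate}
\end{lemma}

\begin{pf}
Both parts are proved by induction on the size of a finite initial segment $s$ containing $x$. Let $T$ be its set of maximal elements.

(1) Take a cube $X$ with base $M[s\setminus T]$ and with the required types. For $u\subsetneq T$, the models $M[(s\setminus T)\cup w]$ with $w\subseteq u$ form a subcube of the cube already attached to $(s\setminus T)\cup u$. By Theorem \ref{prime}(2) and induction on $|u|$, there are compatible isomorphisms $X_u\cong M[(s\setminus T)\cup u]$. Put $M[s]=X_T$. Every smaller initial segment lies in $s\setminus y$ for some $y\in T$, so this defines a coherent system of embeddings. Take its direct limit.

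(2) The map is already defined on the proper faces of the cube at $s$. Also $x\in T$, and $c$ realizes the right type over $h(M[s\setminus x])$. Apply Theorem \ref{prime}(1).
\end{pf}

\begin{lemma}\label{present}
If $M[I]\prec N\in K^*$, then the presentation can be extended, by adding elements one at a time, to a presentation of $N$. In particular, every member of $K^*$ has a presentation.
\end{lemma}

\begin{pf}
If $M[I]\neq N$, then by Density some $c\in N$ has a basic type over $M[I]$. This type does not fork over some $M[t]$ with $t$ finite. By Lemma \ref{step}, we can add an element $x$ with $a_x=c$ and $M[I\cup\{x\}]\prec N$. Continue transfinitely.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Lemmas \ref{step}(1) and \ref{present} give Extension Existence in $K^*$, and hence no maximal models.

For amalgamation, let $M\prec N_1,N_2$ in $K^*$. Present $M$ and extend the presentation to $N_2$. We embed $N_2$ over $M$ into an extension of $N_1$, one index $x$ at a time. At each step, enlarge the target so that it realizes the nonforking extension of the image of $p_x$, and apply Lemma \ref{step}(2). Joint embedding follows, since there is only one saturated model of size $\lambda^+$.

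Suppose also that $a_1\in N_1$ and $a_2\in N_2$ have basic types over $M$ that agree over all submodels of size $\lambda$. Both types do not fork over some $M[t]$, and they agree over $M[t]$ by $(\lambda,\lambda^+)$-tameness. So we can begin the construction above with an element $x$ such that $a_x=a_2$, and send it to $a_1$. Hence the types are equal. This is tameness for basic types, which gives Uniqueness as in \cite[\S3]{Bo}. By Lemma \ref{step}(2), $(a_x,M[I\cup\{x\}])$ is prime over $M=M[I]$.

A basic type over $M[I]$ is thus determined by a finite $t$ and a basic type over $M[t]$. So there are at most $|I|+\lambda^+=\|M[I]\|$ of them. Stability for all types follows by \cite[II.4.2]{Sh}.

For Symmetry, let $M_0\prec M_1\prec M_3$ in $K^*$, let $a\in M_1$ be basic over $M_0$, and let $b\in M_3$ be free from $M_1$ over $M_0$. Write $M_0=M[I]$, and find $M[I\cup\{x\}]\prec M_1$ with $a_x=a$. The type of $b$ over $M_1$ does not fork over some $M[t]$ with $t\subseteq I$. So we can add an element $y$, incomparable with $x$, such that $a_y=b$ and $M[I\cup\{x,y\}]\prec M_3$. Then $a$ is free from $M[I\cup\{y\}]$ over $M_0$.

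The remaining axioms hold by Fact \ref{facts}(1).

If $K$ is categorical in $\lambda^+$, then $K^*=K_{\geq\lambda^+}$. An instance of an axiom whose base has size $\lambda$ is first solved inside submodels of size at most $\lambda^+$, by Fact \ref{facts}(2), and then carried up by amalgamation, Extension Existence, and tameness in $K^*$.
\end{pf}

Hypothesis \ref{hyp} was used only through Fact \ref{facts}(2). So, if $K$ is categorical in $\lambda^+$, then $\geq\s$ is a good frame \emph{if and only if} it is a good frame below $\lambda^{+\omega}$.

\section{Uniqueness Triples}\label{uqsec}

Let $M\prec N$ in $K_\lambda$, and let $a\in N$ be basic over $M$. Recall that $(M,N,a)$ is a \emph{uniqueness triple} if, for every $M_1\succ M$ in $K_\lambda$, any two amalgams of $N$ and $M_1$ over $M$ in which $a$ is free from $M_1$ are equivalent. The frame is \emph{weakly successful} if every basic type is realized by such a triple.

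\begin{theorem}
Every basic type over a limit model in $K_\lambda$ is realized by a uniqueness triple. In particular, if $K$ is categorical in $\lambda$, then $\s$ is weakly successful.
\end{theorem}

\begin{pf}
By conjugation, the type is realized by some $X=(M,N,a)\in\LL[1]$. Let two amalgams with $M_1$ be given. By Extension Existence we may enlarge $M_1$ to a limit over $M$. Then there is a limit $(M_1,N_1,a)$ over $X$. Each amalgam is a boundary map, so by Theorem \ref{fill}(i) each is equivalent to $N_1$.
\end{pf}

The restriction to limit models is needed. Consider the structures consisting of an infinite set $P$, a possibly empty set $Q$, a two-to-one map $Q'\to Q$, and an equivalence relation on $Q'$ whose classes are sections of this map. Order them by substructure. This AEC is tame and has amalgamation. The types of new elements of $P$ and $Q$ form a good $\aleph_0$-frame.

If $Q(M)$ is empty, then two extensions of $M$ in which $Q$ is nonempty can be disjointly amalgamated in two inequivalent ways, according to how the classes are matched. So the type of a new element of $Q$ over $M$ has no uniqueness triple.

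\section{Two Limits on the Theorem}\label{exsec}

We now drop Hypothesis \ref{hyp}.

For each $n<\omega$, Hart and Shelah \cite{HS} give an AEC with amalgamation that is categorical in $\aleph_1$, has a good $\aleph_0$-frame, and is $(\aleph_0,\aleph_k)$-tame for all $k\leq n$, but is unstable in $\aleph_{n+1}$; see \cite{BK} and \cite{BV2}. So finitely many cardinals do not suffice in Theorem \ref{main}.

We turn to Theorem \ref{counter}. Assume that $2^{\aleph_1}=\aleph_2$, and that there is $\kappa\geq\aleph_2$ with
\[
\kappa^{\aleph_0}=\kappa\quad\text{and}\quad\kappa^{\aleph_1}=2^\kappa=2^{\aleph_2}.
\]
This holds, with $\kappa=\aleph_{\omega_1}$, after adding $\aleph_{\omega_1+1}$ Cohen subsets of $\omega_2$ to a model of GCH. The use of ladders with several cofinalities goes back to Magidor and Shelah \cite{MS}, and the final diagonalization is a simple form of Shelah's black box.

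Let $D=\omega_0\times\omega_1\times\omega_2$, ordered coordinatewise. A \emph{ladder system} is a map $y:P\times D\to R$ with two properties. First, $y(x,d)=y(x',d')$ implies $d=d'$. Second, for distinct $x,x'$ there is $e(x,x')\in D$ such that $y(x,d)=y(x',d)$ iff $d\leq e(x,x')$.

\begin{lemma}\label{free}
If $|P|<\aleph_\omega$, then there is $b:P\to D$ such that the tails $\{y(x,d):d\geq b(x)\}$ are pairwise disjoint.
\end{lemma}

\begin{pf}
If $|P|\leq\aleph_2$, enumerate $P$ in order type at most $\omega_2$, and take $b_2(x)>e_2(x,x')$ for all earlier $x'$.

Otherwise we use induction on $|P|$. Say that $x\notin B$ is \emph{close} to $B\subseteq P$ if, for some $i<2$, the values $e_i(x,x')$ for $x'\in B$ are unbounded in $\omega_i$. Such an $x$ is determined by a witnessing $\omega_i$-sequence from $B$. So at most $|B|^{\aleph_1}\leq|B|+\aleph_2$ elements are close to $B$. Hence $P$ has a continuous filtration $\seq{P_\gamma}$ by smaller sets such that $P_{\gamma+1}$ contains every element close to $P_\gamma$.

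Let $\delta$ be a limit ordinal and $x\notin P_\delta$. Choose $i<2$ with $\omega_i\neq\cf\delta$. Then $e_i(x,\cdot)$ is bounded on $P_\delta$, since otherwise $x$ would be close to some $P_\gamma$ with $\gamma<\delta$. Apply the induction hypothesis to $P_\omega$ and to each $P_{\delta+\omega}\setminus P_\delta$, and raise $b_i(x)$ above this bound.
\end{pf}

A \emph{graph} consists of sets $P$ and $R$ and a set of edges. Each edge has endpoints $x\in P$ and $y\in R$ and a label $d\in D$. Let $G_i$ be the group of functions $\omega_i\to\Z_2$ with bounded support; it has size at most $\aleph_2$. A \emph{cover} of a graph consists of:
\begin{itemize}
\item a $\Z_2$-torsor $T_y$ for each $y\in R$;
\item a $G_i$-torsor $T_{x,\ell}$ for each $x\in P$ and each line $\ell$ of $D$ parallel to the $i$th axis;
\item for each edge with data $(x,y,d)$, a map $T_{x,\ell_0}\times T_{x,\ell_1}\times T_{x,\ell_2}\to T_y$, where the $\ell_i$ are the lines through $d$, such that translating the $i$th argument by $g$ translates the value by $g(d_i)$.
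\end{itemize}

Let $K^1$ consist of arbitrary graphs, each with a cover and a nonempty pure set $Z$. Let $K^0$ consist of the graphs that have exactly one edge for each pair $(x,d)$ and whose edges define a ladder system; in these structures all other sorts are empty. In a language of size $\aleph_2$, the class $K=K^0\cup K^1$, ordered by substructure, is an AEC with L\"owenheim--Skolem number $\aleph_2$. Every member of $K$ has an extension in $K^1$.

\begin{pf}[Proof of Theorem \ref{counter}]
Two extensions of $M$ in $K^1$ can be amalgamated iff the covers that they induce on the graph of $M$ are isomorphic over $M$. In that case we can glue them along the isomorphism and keep the rest disjoint. This is always possible if $M\in K^1$.

Let $M\in K^0$. After choosing base points, a cover of $M$ is a function $P\times D\to\Z_2$. Two covers with difference $c$ are isomorphic over $M$ iff there are $u:R\to\Z_2$ and $g_{x,\ell}$ in the appropriate $G_i$ such that
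\begin{equation}\label{cob}
c(x,d)=u(y(x,d))+\sum_{i<3}g_{x,\ell_i}(d_i)\quad\text{for all $x$ and $d$.}
\end{equation}

{\bf Small models.} If $\|M\|<\aleph_\omega$, define $u$ to agree with $c$ on the tails from Lemma \ref{free}. The error for $x$ is supported on the union of the three sets $\{d:d_i<b_i(x)\}$, so it can be absorbed by the $g_{x,\ell}$. Thus $M$ is an amalgamation base.

By shrinking the tails, we can also extend any solution given on one $x\in P$, its ladder, and one further $y\in R$. Any single element of an extension of $M$ is attached to at most one point of $P$ and one point of $R$. So suppose that two elements have the same type over a submodel of size $\aleph_2$ containing those of their points that lie in $M$. Then the identification of torsors that witnesses this extends to the whole cover of $M$, and the two elements can be identified in the glued model. Hence $K$ is $(\aleph_2,\aleph_n)$-tame for all $n\geq2$.

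{\bf The frame.} The basic types over $M$ are those of new elements of $P$, $R$, and $Z$, and, when $M\in K^1$, those of new edges with both endpoints in $M$. A basic type does not fork over $M_0$ iff its restriction to $M_0$ is basic.

If $M\subsetneq N$ and $P$, $R$, $Z$ do not grow, then $M\in K^1$ and $N$ has a new edge. This gives Density. By the gluing above, there is one basic type for each of $P$, $R$, and $Z$, and the type of an edge is determined by its endpoints, its label, and its map. This gives Uniqueness and basic stability. Gluing also gives Extension Existence, joint embedding, and no maximal models. Local Character and Continuity are immediate. For Symmetry, extend the ambient model to a member of $K^1$ with a fresh $z\in Z$, and take the submodel generated by the base, $z$, and the element in question, with their torsors. So we have a good $\aleph_2$-frame.

{\bf A large model.} Let $U$ be the set of functions ${}^{<\omega_1}\kappa\times{}^{<\omega_2}2\to\Z_2$, and let $P={}^\omega U$. Then $|P|=2^\kappa$, so there are injections $x\mapsto\nu_x\in{}^{\omega_1}\kappa$ and $x\mapsto\rho_x\in{}^{\omega_2}2$. Put $R={}^{<\omega}U\times{}^{<\omega_1}\kappa\times{}^{<\omega_2}2$ and
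\[
y(x,d)=(x\rest d_0,\ \nu_x\rest d_1,\ \rho_x\rest d_2),\qquad c(x,d)=1+x(d_0)(\nu_x\rest d_1,\rho_x\rest d_2).
\]
Then $y$ is a ladder system, and so it defines some $M\in K^0$.

Suppose that \eqref{cob} has a solution. Define $x\in P$ recursively by $x(n)=u(x\rest n,\cdot,\cdot)$. Then $\sum_ig_{x,\ell_i}(d_i)=1$ for every $d$. Choose $d_2$ above the supports of the $\aleph_1$ functions $g_{x,\ell}$ in direction 2. Then choose $d_1$ above the supports of the countably many functions in direction 1 whose lines have last coordinate $d_2$. Finally, choose $d_0$ above the support of the one remaining function. At this $d$ the sum is 0, a contradiction.

So the covers $c$ and $0$ give two extensions of $M$ that cannot be amalgamated.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BK} J.~Baldwin and A.~Kolesnikov, \emph{Categoricity, amalgamation, and tameness}, Israel J. Math. 170 (2009).

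\bibitem{BHHKK} M.~Bays, B.~Hart, T.~Hyttinen, M.~Kes\"al\"a, and J.~Kirby, \emph{Quasiminimal structures and excellence}, Bull. Lond. Math. Soc. 46 (2014).

\bibitem{Bo} W.~Boney, \emph{Tameness and extending frames}, J. Math. Log. 14 (2014); arXiv:1308.6006.

\bibitem{BV1} W.~Boney and S.~Vasey, \emph{Tameness and frames revisited}, J. Symb. Log. 82 (2017); arXiv:1406.5980.

\bibitem{BV2} W.~Boney and S.~Vasey, \emph{Good frames in the Hart--Shelah example}, Arch. Math. Logic 57 (2018); arXiv:1607.03885.

\bibitem{HS} B.~Hart and S.~Shelah, \emph{Categoricity over $P$ for first order $T$ or categoricity for $\phi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70 (1990).

\bibitem{MS} M.~Magidor and S.~Shelah, \emph{When does almost free imply free? (For groups, transversals, etc.)}, J. Amer. Math. Soc. 7 (1994).

\bibitem{OA} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, github.com/openai/math.

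\bibitem{Sh1} S.~Shelah, \emph{Classification Theory and the Number of Nonisomorphic Models}, second edition, North-Holland, 1990.

\bibitem{Sh} S.~Shelah, \emph{Classification Theory for Abstract Elementary Classes}, College Publications, 2009.

\bibitem{SV} S.~Shelah and S.~Vasey, \emph{Categoricity and multidimensional diagrams}, J. Eur. Math. Soc. 26 (2024), 2301--2372.

\bibitem{VD} M.~VanDieren, \emph{Superstability and symmetry}, Ann. Pure Appl. Logic 167 (2016).

\bibitem{Va1} S.~Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: Part I}, Ann. Pure Appl. Logic 168 (2017), 1609--1642.

\bibitem{Va2} S.~Vasey, \emph{Building independence relations in abstract elementary classes}, Ann. Pure Appl. Logic 167 (2016).

\bibitem{Va3} S.~Vasey, \emph{Tameness from two successive good frames}, Israel J. Math. 235 (2020); arXiv:1707.09008.

\end{thebibliography}

\end{document}
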